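\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,dsfont}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarksdepth=2]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ind}{\mathds{1}}
\newcommand{\pr}{\mathds{P}}
\newcommand{\R}{\mathds{R}}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\scalar}[1]{\langle #1 \rangle}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Random walks are determined by their positive parts]{Random walks are determined by their positive parts: \\ a Hilbert space proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short real-variable proof of Kwaśnicki's theorem: if a random walk $X_n$ can take positive values, then its law can be recovered from the distributions of $\max(X_n, 0)$, $n = 1, 2, \ldots$\, Like the original proof, ours applies to arbitrary finite signed measures. Its main step is a single orthogonal projection in $L^2(\R)$.
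\end{abstract}

\maketitle

\section{Introduction and main result}

This note contains a short proof of a uniqueness theorem conjectured by Loïc Chaumont and Ron Doney~\cite{bib:cd20}, following Vincent Vigon~\cite{bib:v02}, and established by Mateusz Kwaśnicki~\cite{bib:k20}. The proof in~\cite{bib:k20}, the only complete one known to us, rests on the factorisation of holomorphic functions of bounded type and on Painlevé's theorem on removable singularities. Ours uses no complex analysis and no Fourier transform. Beyond basic integration theory, it needs only the Riesz representation theorem in a Hilbert space and the uniqueness of the Laplace transform.

Random walks are real-valued and start at $0$. As in~\cite{bib:k20}, we call a finite signed Borel measure on $\R$ \emph{non-degenerate} if it does not vanish identically on $(0, \infty)$. A random walk $X_n$ is \emph{non-degenerate} if the law of $X_1$ is or, equivalently, if $\pr(X_n > 0) > 0$ for some $n$.

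\begin{theorem}[Kwaśnicki]
\label{thm:main}
Let $\mu$ and $\nu$ be non-degenerate finite signed Borel measures on $\R$. If for every $n \ge 1$ the convolution powers $\mu^{*n}$ and $\nu^{*n}$ have the same restriction to $(0, \infty)$, then $\mu = \nu$.

In particular, two non-degenerate random walks $X_n$ and $Y_n$ have the same law whenever, for every $n \ge 1$, the distribution of $\max(X_n, 0)$ is that of $\max(Y_n, 0)$.
\end{theorem}

The interest of this result comes from fluctuation theory. As explained in~\cite{bib:cd20,bib:k20}, it shows that the law of a non-degenerate random walk or Lévy process is encoded in each of the following:
\begin{itemize}
\item its upward space-time Wiener--Hopf factor;
\item the law of its ascending ladder process (times and heights);
\item the one-dimensional distributions of its running supremum.
\end{itemize}

Several special cases of Theorem~\ref{thm:main}, including that of laws with exponential moments, were settled in~\cite{bib:cd20}. A more general statement had been announced without proof by Ostrovskii and Ulanovskii~\cite{bib:ou90}; we refer to~\cite{bib:k20} for its history. Pawlewicz~\cite{bib:p22} showed that the direct analogue of Theorem~\ref{thm:main} for a half-plane fails, and used the Titchmarsh convolution theorem to obtain a variant for measures supported in a cone.

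The whole proof is in Section~\ref{sec:proof}. It keeps the division, made in~\cite{bib:k20}, into an algebraic step and an analytic step. For the latter we adapt the projection argument of Helson and Lowdenslager~\cite{bib:hl61} from the theory of invariant subspaces. Section~\ref{sec:earlier} describes these debts in more detail.

\section{Proof}
\label{sec:proof}

From now on, \emph{measure} means a finite signed Borel measure on $\R$. We write $\mu_+$ for the restriction of $\mu$ to $(0, \infty)$, and we set $\mu^{*0} = \delta_0$. The measures $\eta$ with $\eta_+ = 0$, that is, those concentrated on $(-\infty, 0]$, form an algebra under convolution. If such a measure $\eta$ is non-zero, then $\int e^{\lambda x} \eta(dx) \ne 0$ for some $\lambda > 0$. This is the uniqueness of the Laplace transform (substitute $y = e^x$ and use the Weierstrass approximation theorem).

We denote by $\scalar{f, g}$ and $\|f\|$ the inner product and the norm of the real space $L^2(\R)$, and by $f_t(x) = f(x + t)$ the translates of $f$. For a measure $\mu$, the convolution $\mu * f = \int f_{-x} \, \mu(dx)$ defines a bounded operator on $L^2(\R)$, which commutes with translations.

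\begin{lemma}
\label{lem:alg}
Let $\mu, \nu$ be measures with $(\mu^{*n})_+ = (\nu^{*n})_+$ for all $n \ge 1$, and let $\eta = \nu - \mu$. Then $(\mu^{*n} * \eta)_+ = 0$ for all $n \ge 0$.
\end{lemma}

\begin{proof}
The case $n = 0$ is the assumption $\mu_+ = \nu_+$. For $n \ge 1$, the binomial expansion of $\nu^{*(n + 1)} = (\mu + \eta)^{*(n + 1)}$ gives
\[
 (n + 1) \, \mu^{*n} * \eta = \bigl(\nu^{*(n + 1)} - \mu^{*(n + 1)}\bigr) - \sum_{j = 0}^{n - 1} \binom{n + 1}{j} (\mu^{*j} * \eta) * \eta^{*(n - j)} .
\]
On the right-hand side, the first term is concentrated on $(-\infty, 0]$ by assumption, and so is each term of the sum, by induction on $n$.
\end{proof}

\begin{lemma}
\label{lem:proj}
Let $\mu, \eta$ be measures with $\eta \ne 0$ and $(\mu^{*n} * \eta)_+ = 0$ for all $n \ge 0$. Then $\mu_+ = 0$.
\end{lemma}

\begin{proof}
Since $\eta \ne 0$ and $\eta_+ = 0$, we have $\int e^{\lambda x} \eta(dx) \ne 0$ for some $\lambda > 0$. Replacing $\mu$ and $\eta$ by their images under $x \mapsto \lambda x$, we may assume that $\lambda = 1$. Let
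\[
 V = \{ f \in L^2(\R) : \text{$\mu^{*n} * f = 0$ a.e.\ on $(0, \infty)$ for all $n \ge 0$} \} .
\]
This is a closed subspace of $L^2(\R)$, and if $f \in V$, then $\mu * f \in V$ and $f_t \in V$ for $t \ge 0$. Functions in $V$ vanish on $(0, \infty)$, so $f \mapsto \int e^x f(x) \, dx$ is a bounded linear functional on $V$. By the Riesz representation theorem, there is $u \in V$ such that
\[
 \scalar{f, u} = \int_\R e^x f(x) \, dx \qquad \text{for $f \in V$.}
\]
We have $u \ne 0$, because $f = \eta * \ind_{(-1, 0)}$ belongs to $V$ by assumption, and for this function the right-hand side equals $(1 - e^{-1}) \int e^x \eta(dx) \ne 0$. Moreover, a change of variable shows that
\begin{equation}
\label{eq:shift}
 \scalar{f_t, u} = e^{-t} \scalar{f, u} \qquad \text{for $f \in V$ and $t \ge 0$.}
\end{equation}

We apply~\eqref{eq:shift} twice. First, take $f = u$. Since $\scalar{u_{-t}, u} = \scalar{u, u_t}$, we get
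\begin{equation}
\label{eq:auto}
 \scalar{u_t, u} = e^{-|t|} \|u\|^2 \qquad \text{for all $t \in \R$.}
\end{equation}
Next, take $f = \mu * u$. By~\eqref{eq:shift}, Fubini's theorem and~\eqref{eq:auto}, for $t \ge 0$,
\[
 \scalar{f, u} = e^t \scalar{f_t, u} = e^t \int_\R \scalar{u_{t - x}, u} \, \mu(dx) = \|u\|^2 \int_\R e^{t - |t - x|} \, \mu(dx) .
\]
Hence the last integral does not depend on $t \ge 0$. The integrand is $\min(e^x, e^{2 t - x})$. As a function of $t$, it is locally Lipschitz, uniformly in $x$, with right derivative $2 e^{2 t - x} \ind_{(t, \infty)}(x)$. Differentiating under the integral sign, we find that
\[
 \int_{(t, \infty)} e^{-x} \mu(dx) = 0 \qquad \text{for all $t \ge 0$.}
\]
Thus $e^{-x} \mu_+(dx)$ is the zero measure, and so is $\mu_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\eta = \nu - \mu$ were non-zero, Lemmas~\ref{lem:alg} and~\ref{lem:proj} would give $\mu_+ = 0$, contrary to the non-degeneracy of $\mu$. For the second statement, let $\mu$ and $\nu$ be the laws of $X_1$ and $Y_1$. On $(0, \infty)$, the laws of $\max(X_n, 0)$ and $\max(Y_n, 0)$ coincide with $\mu^{*n}$ and $\nu^{*n}$, respectively, and so the first statement applies.
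\end{proof}

\section{Relation to earlier arguments}
\label{sec:earlier}

The reduction of Theorem~\ref{thm:main} to Lemma~\ref{lem:proj} is due to Kwaśnicki. In the numbering of the arXiv version of~\cite{bib:k20}, our Lemma~\ref{lem:proj} is an equivalent form of Lemma~5, and our Lemma~\ref{lem:alg} plays the role of Lemma~2. The latter is also proved with the binomial theorem, but by a double induction, which is avoided here by expanding in powers of $\nu - \mu$.

The main difference lies in the analytic step. In~\cite{bib:k20}, the characteristic function of $\mu_+$ is continued meromorphically to the lower half-plane. Its Blaschke, outer and singular factors are examined in turn to show that the continuation is bounded. A null set of possible singularities on the real line is then removed, and Liouville's theorem is applied. All of this is replaced above by the two substitutions into~\eqref{eq:shift}.

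The choice of $u$ is classical. It is the orthogonal projection of $e^x \ind_{(-\infty, 0)}(x)$ onto $V$, and~\eqref{eq:auto} is the half-line version of the first step in the Helson--Lowdenslager proof~\cite{bib:hl61} of Beurling's theorem on invariant subspaces; see also Shapiro~\cite{bib:s64}. The idea is easiest to see for measures on $\Z$. There one takes a unit vector $u$ in the corresponding subspace $V$ of $\ell^2(\Z)$, orthogonal to $\{f_1 : f \in V\}$. The translates of $u$ are then orthonormal, and $\mu(\{t\}) = \scalar{(\mu * u)_t, u} = 0$ for $t = 1, 2, \ldots$

Lemma~\ref{lem:proj} could also be deduced from Lax's description~\cite{bib:l59} of the translation invariant subspaces of $L^2$ on a half-line, and it is closely related to maximality theorems of Wermer's type~\cite{bib:sw63,bib:w55}. None of these results is used above. What we add is the observation that the projection argument applies to Theorem~\ref{thm:main}, and that~\eqref{eq:auto} alone is enough to finish the proof, with no description of $V$.

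\begin{thebibliography}{10}

\bibitem{bib:cd20}
L.~Chaumont, R.~Doney,
\emph{On distributions determined by their upward, space-time Wiener--Hopf factor}.
J.~Theor. Probab. 33(2) (2020): 1011--1033.

\bibitem{bib:hl61}
H.~Helson, D.~Lowdenslager,
\emph{Invariant subspaces}.
In: Proc. Internat. Sympos. Linear Spaces (Jerusalem, 1960), Jerusalem Academic Press and Pergamon, 1961: 251--262.

\bibitem{bib:k20}
M.~Kwaśnicki,
\emph{Random walks are determined by their trace on the positive half-line}.
Ann. H.~Lebesgue 3 (2020): 1389--1397; arXiv:1902.08481.

\bibitem{bib:l59}
P.~D.~Lax,
\emph{Translation invariant spaces}.
Acta Math. 101 (1959): 163--178.

\bibitem{bib:ou90}
I.~V.~Ostrovskii, A.~M.~Ulanovskii,
\emph{Probability distributions and Borel measures uniquely determined by their restrictions to a half-space}.
In: Probability Theory and Mathematical Statistics (Vilnius, 1989), 1990.

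\bibitem{bib:p22}
A.~Pawlewicz,
\emph{Measures determined by the restriction of convolution powers to the proper concave cone}.
Preprint, 2022, arXiv:2202.08129.

\bibitem{bib:s64}
H.~S.~Shapiro,
\emph{Reproducing kernels and Beurling's theorem}.
Trans. Amer. Math. Soc. 110 (1964): 448--458.

\bibitem{bib:sw63}
T.~P.~Srinivasan, J.-K.~Wang,
\emph{On the maximality theorem of Wermer}.
Proc. Amer. Math. Soc. 14 (1963): 997--998.

\bibitem{bib:v02}
V.~Vigon,
\emph{Simplifiez vos Lévy en titillant la factorisation de Wiener--Hopf}.
PhD thesis, INSA de Rouen, 2002.

\bibitem{bib:w55}
J.~Wermer,
\emph{Maximal subalgebras of group-algebras}.
Proc. Amer. Math. Soc. 6 (1955): 692--694.

\end{thebibliography}

\end{document}
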